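\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathbf H}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\title{Counting ends of rank one arithmetic orbifolds\\ without a volume formula}
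\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stover proved that the noncompact arithmetic locally symmetric spaces of rank one with at most $n$ ends lie in finitely many commensurability classes. We give a short proof that uses no volume or mass formula, no Bruhat--Tits theory, and no classification of maximal arithmetic groups. The ends are bounded below by the class number of a definite hermitian lattice. An explicit reflection then bounds the rank of that lattice, and Hadamard's inequality bounds its discriminant.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $X$ be a rank one symmetric space of noncompact type, so $X$ is a real, complex, or quaternionic hyperbolic space or the Cayley plane. If $\Gamma$ is a nonuniform lattice in $\Isom(X)$, then the orbifold $Y = \Gamma \bs X$ has finitely many ends, or cusps, and we write $e(Y)$ for their number. We give a new proof of the following theorem of Stover \cite[Thm.~1.1]{Stover-ends}, in which $X$ is allowed to vary.

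\begin{thm}\label{thm:main}
For each $n > 0$, the noncompact arithmetic rank one locally symmetric spaces $Y$ with $e(Y) \leq n$ lie in finitely many commensurability classes.
\end{thm}

The case $X = \Hy^3_\R$ is due to Chinburg, Long, and Reid \cite{CLR}, and the case $X = \Hy^2_\C$ was done in \cite{Stover-Picard}. Over the quaternions and octonions all lattices are arithmetic \cite{Corlette, GS}, so there the theorem covers every noncompact orbifold of finite volume.

The proof in \cite{Stover-ends} passes to a maximal lattice, which normalizes a principal arithmetic group defined by parahoric subgroups. The cusps of the principal group are bounded below by a class number, which is estimated with Prasad's volume formula \cite{Prasad}. The index of the principal group in its normalizer is bounded above by Galois cohomology, following Borel and Prasad \cite{BP}. The two estimates are then compared prime by prime.

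Our proof has three steps. In $\S$\ref{sec:cusps} we let $\Gamma$ act on a lattice in the rational Lie algebra. This bounds the class number of a definite hermitian lattice $M$ by a constant times $e(Y)$. It works for every $\Gamma$, so there is no normalizer to estimate. In $\S$\ref{sec:large} we bound the rank of $M$. If the rank is large, some lattice in the genus has many orthogonal summands, and applying a $2$-adic reflection to them twelve at a time produces lattices with fewer and fewer short vectors. In $\S$\ref{sec:fixed} we bound a discriminant $\Delta$ attached to $M$. If $p$ is the least odd prime not dividing $\Delta$, a bound on the class number gives generators for a group of rational isometries whose denominators are bounded powers of $p$. This forces $\Delta \leq C p^C$. Since every odd prime below $p$ divides $\Delta$, both $p$ and $\Delta$ are bounded.

Besides the classification recalled in $\S$\ref{sec:arithmetic}, we use strong approximation and the basic theory of quadratic and hermitian forms. For the three spaces $\Hy^3_\R$, $\Hy^2_\C$, and $\Hy^3_\C$ we also use bounds for class groups of imaginary quadratic fields, in the same way as \cite{CLR, Stover-Picard}. Some such input is unavoidable: a Bianchi orbifold has one cusp for each ideal class, so Theorem \ref{thm:main} implies Heilbronn's theorem that class numbers tend to infinity.

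Several of the ideas have earlier sources. Lemma \ref{lem:cusps} adapts an argument of Borel \cite[Prop.~7.5]{Borel-adele}, which is also the starting point of \cite{Stover-ends}. In $\S$\ref{sec:large} we use a transformation of Watson \cite{Watson}, Gerstein's idea of obtaining many classes from orthogonal splittings \cite{Gerstein}, and the passage from $\Z^{12}$ to its neighbor $D_{12}^+$ in the sense of Kneser \cite{Kneser}. The closest precedent for $\S$\ref{sec:fixed} that we know is \cite[$\S$6]{ERW}, where Einsiedler, R\"uhr, and Wirth compare the volume of an orbit with a discriminant by producing small lattice elements, in place of Prasad's formula. See also \cite[$\S$17]{EMV}. Finiteness of definite genera with bounded class number is classically deduced from the mass formula \cite{Pfeuffer}, and we do not use that result.


\section{Nonuniform arithmetic lattices}\label{sec:arithmetic}

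This section fixes notation and collects standard facts. Let $G$ be the identity component of $\Isom(X)$, which has index at most two. Replacing $\Gamma$ with $\Gamma \cap G$ at most doubles the number of ends, so from now on $\Gamma < G$ is a nonuniform arithmetic lattice.

There is a simply connected, almost $\Q$-simple, isotropic $\Q$-group $\mc G$ and a central isogeny $\mc G(\R) \to G$ such that $\Gamma$ is commensurable with the image of $\mc G(\Z)$. The $\Q$-isomorphism class of $\mc G$ determines the commensurability class of $\Gamma \bs X$. Let $\mc P$ be a proper $\Q$-parabolic subgroup and $\infty \in \partial X$ its fixed point. The ends of $\Gamma \bs X$ correspond to the $\Gamma$-orbits on $\mc G(\Q) \infty$ \cite{Borel-book}. Let $\mf g$ be the Lie algebra of $\mc G$ over $\Q$, let $\mf n \subset \mf g$ be that of the unipotent radical of $\mc P$, and set $\mf z = [\mf n, \mf n]$. The possible $\mc G$ are read off from the tables in \cite{Tits}, and are as follows.

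\subsection{Real, complex, and quaternionic hyperbolic space}\label{subsec:classical}

In these three cases there is an algebra $D$, which is respectively $\Q$, an imaginary quadratic field, or a definite quaternion algebra over $\Q$, and a right $D$-vector space
\[
V = (v D \oplus v' D) \perp W
\]
with a hermitian form $h$, such that $\mc G$ is $\Spin(V)$ if $D = \Q$ and $\SU(V)$ otherwise. Here $v, v'$ are isotropic, $h(v, v') = 1$, and $W$ is positive definite of rank $m = d - 1$, where $d$ is the dimension of $X$ over $D_\R$. Our convention is $h(x a, y b) = \bar a\, h(x, y)\, b$. Multiplying the form on $W$ by a positive rational number does not change $\mc G$.

Take $\mc P$ to be the stabilizer of $v D$. Then $\mf z$ consists of the operators $v z\, h(v, \cdot)$ with $\bar z = -z$, and
\[
w \mapsto w\, h(v, \cdot) - v\, h(w, \cdot)
\]
identifies $W$ with $\mf n / \mf z$. An element of $G$ fixing $\infty$ is represented by an isometry of $V_\R$ that sends $v$ to $v a$ for some $a \in D_\R^*$ and induces an isometry $u$ of $W_\R = v^\perp / v D_\R$. It acts on $\mf n_\R / \mf z_\R$ and $\mf z_\R$ by
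\begin{equation}\label{eq:action}
w \mapsto u(w)\, \bar a, \qquad z \mapsto a z \bar a.
\end{equation}

For $\Hy^2_\R$ the only group is $\SL_2$. For $\Hy^3_\R$ it is more convenient to write $\mc G = \mathrm{Res}_{K/\Q} \SL_2$ with $K$ imaginary quadratic. For $\Hy^d_\C$ we write $K = D$. When $X$ is $\Hy^3_\R$ or $\Hy^2_\C$, the field $K$ determines $\mc G$.

\subsection{The Cayley plane}\label{subsec:cayley}

A group of type $\mathrm F_4$ is simply connected and is its own automorphism group. By the Hasse principle \cite[Thm.~6.6]{PR}, its $\Q$-forms are determined by their real forms. Thus the Cayley plane contributes one commensurability class.

\subsection{Hermitian lattices}\label{subsec:lattices}

For every $X$ other than $\Hy^2_\R$, $\Hy^3_\R$, $\Hy^2_\C$, and the Cayley plane, we have
\begin{equation}\label{eq:range}
m \geq 3 \ \text{ if } D = \Q, \qquad m \geq 2 \ \text{ if } D = K, \qquad m \geq 1 \ \text{ otherwise}.
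\end{equation}
In this range let $\mc H$ be the semisimple group $\Spin(W)$ if $D = \Q$ and $\SU(W)$ otherwise. It maps to $\mc P$, fixing $v$ and $v'$. Write $\U(W)$ for the group of $D$-linear isometries of $W$. A subscript $q$ denotes completion at the prime $q$. The image of $\mc H(\Q_q)$ is normal in $\U(W_q)$. It consists of the elements with trivial determinant and spinor norm if $D = \Q$, of those with trivial determinant if $D = K$, and of all elements in the quaternionic case.

Fix a maximal order $\mc O \subset D$. If $q$ is unramified in $D$, then $\mc O_q$ is $\Z_q$, $\Z_q \times \Z_q$, the unramified quadratic extension of $\Z_q$, or $\mathrm M_2(\Z_q)$. Its two-sided fractional ideals that are stable under conjugation are then the $q^j \mc O_q$. If $q$ ramifies, then $D_q$ is a division algebra with a prime element $\pi$ such that $\pi^2 \mc O_q = q \mc O_q$. In all cases $\mc O_q$-lattices in $W_q$ are free. The dual of a lattice $L$ over $\mc O$ is $L^\# = \{x : h(x, L) \subset \mc O\}$, and its scale is the two-sided ideal generated by $h(L, L)$. We use the same terms over $\mc O_q$, and recall the usual Jordan splitting.

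\begin{lem}\label{lem:jordan}
Every $\mc O_q$-lattice $L \subset W_q$ is an orthogonal sum of lattices of rank at most two. If $q$ is odd and unramified in $D$, then $L$ has an orthogonal basis.
\end{lem}

\begin{proof}
Suppose that $q$ is unramified, and that $q$ is odd or $D \neq \Q$. The scale of $L$ is some $q^j \mc O_q$, and $a \mapsto a + \bar a$ maps $\mc O_q$ onto $\Z_q$. Hence $h(x, y) + h(y, x)$ has valuation $j$ for some $x, y \in L$. One of $x$, $y$, $x + y$ then has norm of valuation $j$, and it spans an orthogonal summand.

In the other cases $D_q$ is a division algebra, and some $h(x, y)$ generates the scale. If $h(x, x)$ or $h(y, y)$ also generates it, we can split off that vector. Otherwise we can split off $x \mc O_q + y \mc O_q$. Now induct on the rank.
\end{proof}

Let $\A_f$ be the finite adeles of $\Q$. The group $\mc H(\A_f)$ acts on lattices in $W$ by $(g M)_q = g_q M_q$. We define the \emph{class number} $c(M)$ to be the number of classes into which the lattices $g M$, $g \in \mc H(\A_f)$, fall under isometries in $\U(W)$. It does not change when $h$ is rescaled.


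\section{Cusps and class numbers}\label{sec:cusps}

The adjoint action of $\Gamma$ preserves $\mf g$, since $\mf g$ is the $\Q$-span of the logarithms of the unipotent elements of $\Gamma$. A subgroup of finite index preserves a $\Z$-lattice in $\mf g$. Adding up its finitely many translates gives a $\Gamma$-invariant $\Z$-lattice $\mf L \subset \mf g$. Call two lattices in $\mf g$ \emph{equivalent} if some element of $G$ that fixes $\infty$ carries one onto the other.

\begin{lem}\label{lem:cusps}
The lattices $g \mf L$, $g \in \mc P(\A_f)$, fall into at most $e(\Gamma \bs X)$ equivalence classes.
\end{lem}

\begin{proof}
By strong approximation \cite[Thm.~7.12]{PR}, $\mc G(\Q)$ is dense in $\mc G(\A_f)$. The stabilizer of $\mf L$ is open, so for each $g$ there is $\gamma_g \in \mc G(\Q)$ with $\gamma_g \mf L = g \mf L$. Assign to $g$ the end represented by $\gamma_g^{-1} \infty$. If $g$ and $g'$ are assigned the same end, then $\gamma \gamma_g^{-1} \infty = \gamma_{g'}^{-1} \infty$ for some $\gamma \in \Gamma$. The element $\gamma_{g'} \gamma \gamma_g^{-1}$ fixes $\infty$ and carries $g \mf L$ onto $g' \mf L$.
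\end{proof}

Let $M_0$ be the image of $\mf L \cap \mf n$ in $\mf n / \mf z$. For $g \in \mc P(\A_f)$, the image of $g \mf L \cap \mf n$ is $g M_0$. An equivalence from $g \mf L$ to $g' \mf L$ therefore carries $g M_0$ onto $g' M_0$.

\begin{prop}\label{prop:class}
In the range \eqref{eq:range}, the $\mc O$-lattice $M = M_0 \mc O \subset W$ satisfies $c(M) \leq 24\, e(\Gamma \bs X)$.
\end{prop}

\begin{proof}
Let $g, g' \in \mc H(\A_f)$, and let $\beta$ be an equivalence from $g \mf L$ to $g' \mf L$, acting as in \eqref{eq:action}. It carries $g M_0$ onto $g' M_0$, so it preserves $W$. These two lattices have the same covolume, so $a \bar a = 1$. If $a$ is central in $D_\R$, then $\beta$ acts on $W$ as an element of $\U(W)$ and carries $g M$ onto $g' M$. For commutative $D$ we are done by Lemma \ref{lem:cusps}.

Suppose that $D$ is a quaternion algebra. Since $\mc H$ centralizes $\mf z$, all the $g \mf L$ meet $\mf z$ in the same lattice of rank three. Thus $\beta$ acts on $\mf z_\R$ as one of the at most $24$ rotations preserving that lattice. Within one equivalence class, fix $g \mf L$ and choose an equivalence from it to each member. If two of these, $\beta_1$ and $\beta_2$, induce the same rotation, then $\beta_2 \beta_1^{-1}$ has central $a$. So each equivalence class accounts for at most $24$ isometry classes.
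\end{proof}

The same lemma controls the field $K$ in low dimensions.

\begin{prop}\label{prop:low}
Let $X$ be $\Hy^3_\R$, $\Hy^2_\C$, or $\Hy^3_\C$. A bound on $e(\Gamma \bs X)$ leaves only finitely many possibilities for $K$.
\end{prop}

\begin{proof}
Set $k = 2, 3, 4$, respectively, and let $\Cl$ be the class group of $K$. In each case $\mf n / \mf z$ is a $K$-vector space on which equivalences act $K$-linearly. Put $M = M_0 \mc O_K$. By Lemma \ref{lem:cusps}, the $\mc O_K$-modules $g M$, $g \in \mc P(\A_f)$, have at most $e(\Gamma \bs X)$ different Steinitz classes. The Steinitz class of $g M$ is that of $M$ times the ideal class of the determinant of $g$ on $\mf n / \mf z$.

Let $a$ be any finite idele of $K$. For $\Hy^3_\R$, the element $\mathrm{diag}(a, a^{-1})$ acts on $\mf n = K$ by $a^2$. In the complex case, choose an orthogonal basis of $W$. Let $g$ multiply $v$ by $a$, multiply $v'$ by $\bar a^{-1}$, multiply the first basis vector by $\bar a / a$, and fix the others. Then $g \in \mc P(\A_f)$, and by \eqref{eq:action} its determinant on $\mf n / \mf z$ is $\bar a^{m + 2} / (a \bar a)$. Here $m + 2 = k$, and $a \bar a$ has trivial ideal class. In all three cases every $k$th power in $\Cl$ occurs, so
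\[
e(\Gamma \bs X) \geq \# \Cl / \# \Cl[k].
\]

Let $\delta$ be the absolute discriminant of $K$ and $\epsilon > 0$. Siegel's theorem \cite{Siegel} states that $\# \Cl \gg_\epsilon \delta^{1/2 - \epsilon}$. Genus theory gives $\# \Cl[2] \ll_\epsilon \delta^\epsilon$, and $\# \Cl[4] \leq (\# \Cl[2])^2$. Ellenberg and Venkatesh \cite{EV} proved that $\# \Cl[3] \ll_\epsilon \delta^{1/3 + \epsilon}$. Hence the quotient tends to infinity with $\delta$.
\end{proof}


\section{Lattices of large rank}\label{sec:large}

\begin{prop}\label{prop:rank}
There is an absolute constant $\kappa$ such that, for all $N \geq 1$ and all $D$, every $\mc O$-lattice $M$ in a definite space $W$ of rank $m \geq 96 \kappa N$ has $c(M) > N$.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction at $2$.} Scale $h$ so that $M \subset M^\#$, and consider Watson's lattice
\[
M' = M + \big( \tfrac12 M \cap 2 M^\# \big).
\]
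It is contained in its dual. The construction commutes with global and local isometries, so $c(M') \leq c(M)$. If $x \in M^\#$ has order $4$ modulo $M$, then $2 x$ lies in $M'$ but not in $M$. Repeating finitely many times, we may assume that
\begin{equation}\label{eq:reduced}
2 M_2^\# \subset M_2 \subset M_2^\#.
\end{equation}

Orthogonal summands of $M_2$ inherit \eqref{eq:reduced}. For a lattice of rank two with Gram matrix $F$, the condition says that $F$ and $2 F^{-1}$ have entries in $\mc O_2$. Such hermitian matrices form a compact set, in which the $\GL_2(\mc O_2)$-orbits are open. There are finitely many possibilities for $\mc O_2$ up to isomorphism. So there is an absolute constant $\kappa \geq 16$ bounding the number of isometry classes of such binary lattices.

\medskip

\noindent
\emph{Step 2: Splitting into blocks.} Put $k = 12 N$, so $m \geq 8 \kappa k$. By Lemma \ref{lem:jordan}, each $M_q$ is an orthogonal sum of at least $4 \kappa k$ binary lattices and at most one lattice of rank one. Each binary summand spans a diagonal space $\langle a, b \rangle$ with $a, b \in \Q_q^* / \Q_q^{*2}$, and for odd $q$ there are at most $16$ such spaces. We can therefore find $4 k$ summands that span isometric spaces. For $q = 2$, Step 1 lets us choose them to be isometric as lattices.

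Group these summands in fours to form $k$ blocks. Every $a \in \Q_q^*$ is a sum of four squares, so $\langle a, a, a, a \rangle \cong \langle 1, 1, 1, 1 \rangle$. Hence each block is isometric to a lattice in $D_q^8$ with its standard form. For $q = 2$, all the blocks are isometric to a single lattice $B \subset D_2^8$.

A positive definite rational quadratic form in at least four variables represents $1$, by the Hasse--Minkowski theorem. Thus we can write
\[
W = W_1 \perp \dots \perp W_k \perp W',
\]
where each $W_i$ is a copy of the standard space $D^8$ and $W'$ has rank at least three. For almost all $q$, the lattice $M_q$ is the sum of its intersections with the completions of these subspaces. For the remaining $q$, and for $q = 2$, Witt's theorem gives $g_q \in \U(W_q)$ taking the $i$th block into $(W_i)_q$ for every $i$. For $q = 2$ we arrange that each block goes onto $B$.

Isometries of $W'_q$ realize all possible determinants and, when $D = \Q$, those of determinant one realize all spinor norms \cite[91:6]{OMeara}. After composing with one of them, $g_q$ lifts to $\mc H(\Q_q)$. Replacing $M$ by its translate under the resulting element of $\mc H(\A_f)$, we have
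\[
M = B_1 \perp \dots \perp B_k \perp M'',
\]
where $B_i \subset W_i = D^8$ and $(B_i)_2 = B$ for all $i$.

\medskip

\noindent
\emph{Step 3: Removing short vectors.} Let $T = B_1 \perp \dots \perp B_{12}$, and let $\mu$ be its minimum, that is, the least value of $h(x, x)$ for $0 \neq x \in T$. Define an isometry of $(D^8)^{12}$ by
\[
\sigma(x_1, \dots, x_{12}) = \big( x_1 - \tfrac{s}{6}, \dots, x_{12} - \tfrac{s}{6} \big), \qquad s = x_1 + \dots + x_{12}.
\]
It is $-1$ on the diagonal, which is a rescaled copy of $D^8$, and the identity on the orthogonal complement. Its determinant and spinor norm, where relevant, are eighth powers of $-1$ and $12$. So $\sigma$, extended by the identity, lifts to $\mc H(\Q_2)$. Let $T'$ be the lattice whose completion at $2$ is $\sigma(B^{12})$ and which agrees with $T$ at all odd primes.

We claim that $T'$ has minimum at least $2 \mu$. Let $0 \neq y \in T'$, and write $y = \sigma(x)$ with $x \in B^{12}$. If $s \notin 2 B$, then each $2 y_i$ is a nonzero element of $B_i$, so $h(y, y) \geq 12 \mu / 4$. If $s \in 2 B$, then $y_i \in B_i$ for all $i$ and $\sum y_i = -s \in 2 B$. Either two of the $y_i$ are nonzero, or the only nonzero one lies in $2 B_i$. This proves the claim.

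Now divide all $k$ blocks into groups of twelve, with sums $T_1, \dots, T_N$. For $0 \leq j \leq N$ set
\[
M^{(j)} = T_1' \perp \dots \perp T_j' \perp T_{j + 1} \perp \dots \perp T_N \perp M''.
\]
These lattices lie in $\mc H(\A_f) M$. If $i < j$, then $M^{(i)} = S \perp L$ and $M^{(j)} = S' \perp L$, where $S = T_{i + 1} \perp \dots \perp T_j$ and $S'$ has larger minimum than $S$. Let $\nu$ be the minimum of $S$. All vectors of norm at most $\nu$ in $M^{(j)}$ lie in $L$, while $M^{(i)}$ contains these and at least one more. So the $N + 1$ lattices $M^{(j)}$ are pairwise nonisometric.
\end{proof}


\section{Lattices of fixed rank}\label{sec:fixed}

\begin{prop}\label{prop:fixed}
Fix $N$ and $m$, and consider pairs $(D, W)$ of rank $m$ in the range \eqref{eq:range}. If $m = 2$, allow only finitely many imaginary quadratic fields $D$. Up to isomorphism and scaling, only finitely many such $W$ contain an $\mc O$-lattice $M$ with $c(M) \leq N$.
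\end{prop}

Let $M \subset W$ be such a lattice. Multiply $h$ by a positive rational number so that $M_q$ has scale $\mc O_q$ for every $q$ unramified in $D$. Let $A = \End_D(W)$, write $a^*$ for the adjoint of $a \in A$, and consider the order
\[
R = \{ a \in A : a M \subset M \text{ and } a^* M \subset M \}.
\]
Let $\tr$ be the trace on the $\Q$-vector space $W$. The form $\tr(a b^*)$ is positive definite on $A$ and integral on $R$. Let $\Delta$ be its Gram determinant on a $\Z$-basis of $R$. We first show that it is enough to bound $\Delta$.

\begin{lem}\label{lem:good}
If $q \nmid \Delta$, then $q$ is unramified in $D$ and $M_q = M_q^\#$.
\end{lem}

\begin{proof}
The lattice $R_q$ is self-dual for the form $\tr(a b^*)$. The ring $E = \End_{\mc O_q}(M_q) \cong \mathrm M_m(\mc O_q)$ contains $R_q$ and pairs integrally with it, so $E = R_q$. If $q$ were ramified, the ideal $J = \mathrm M_m(\pi \mc O_q)$ would satisfy $J^2 = q E$. Its elements would be nilpotent on $M_q / q M_q$, so they would have trace in $q \Z_q$. Self-duality would then give $J \subset q E$, which is false.

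For $y \in M_q$ and $z \in M_q^\#$, the operator $y\, h(z, \cdot)$ lies in $E = R_q$. Hence its adjoint $z\, h(y, \cdot)$ also preserves $M_q$, which says that $M_q^\#\, h(M_q, M_q) \subset M_q$. Since the scale is $\mc O_q$, we get $M_q^\# = M_q$.
\end{proof}

Let $p$ be the least odd prime that does not divide $\Delta$.

\begin{lem}\label{lem:t}
There is $t \in \mc H(\Q_p)$ with $p^2 t^{\pm 1} M_p \subset M_p$ that acts diagonalizably on $W_p$ with eigenvalues in $\{p^{-2}, 1, p^2\}$ and lies in no proper normal algebraic subgroup of $\mc H$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:jordan} and \ref{lem:good}, $M_p$ has an orthogonal basis of vectors with unit norm. If $D = \Q$, then $m \geq 3$, so the form is isotropic modulo $p$ and $M_p$ has a unimodular hyperbolic plane as an orthogonal summand. If $D \neq \Q$, then every unit of $\Z_p$ is a norm from $\mc O_p$. So every self-dual lattice has an orthonormal basis, and $M_p$ again has such a summand when $m \geq 2$. Let $t$ multiply the two isotropic basis vectors of this plane by $p^2$ and $p^{-2}$ and fix its complement. This has trivial determinant and spinor norm. In the remaining case $m = 1$, we have $M_p \cong \mathrm M_2(\Z_p)$ and $\mc H(\Q_p) = \SL_2(\Q_p)$, and we take $t = \mathrm{diag}(p^2, p^{-2})$.

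The group $\mc H$ is absolutely almost simple unless it is a form of $\Spin_4$. In that case the eigenvalues of an element of a proper normal subgroup have even multiplicity, whereas $p^2$ is a simple eigenvalue of $t$.
\end{proof}

Form a graph whose vertices are the lattices $g M$ with $g \in \mc H(\Q_p)$, where $L$ and $L'$ are adjacent if $p^2 L \subset L'$ and $p^2 L' \subset L$. Let $\mc X$ be the connected component of $M$, and let $\Lambda$ be the stabilizer of $\mc X$ in $\U(W)$. An element of $\U(W)$ that carries one vertex of $\mc X$ to another preserves $M_q$ for $q \neq p$ and normalizes the image of $\mc H(\Q_p)$. It is therefore an automorphism of the graph and lies in $\Lambda$. Hence $\Lambda$ has at most $N$ orbits on the vertices of $\mc X$.

\begin{lem}\label{lem:generators}
The set $\Sigma = \{ \gamma \in \Lambda : p^{4 N} \gamma \in R \}$ is closed under inverses and generates $\Lambda$.
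\end{lem}

\begin{proof}
The first claim holds because $\gamma^* = \gamma^{-1}$. If $\gamma M$ is at distance at most $2 N$ from $M$ in $\mc X$, then $p^{4 N} \gamma^{\pm 1} M \subset M$, so $\gamma \in \Sigma$. Since $\Lambda \bs \mc X$ is connected and has at most $N$ vertices, every vertex is within distance $N - 1$ of $\Lambda M$. Given $\gamma \in \Lambda$, take a path $M = L_0, \dots, L_s = \gamma M$. Choose $\gamma_i \in \Lambda$ with $\gamma_i M$ within distance $N - 1$ of $L_i$, where $\gamma_0 = 1$ and $\gamma_s = \gamma$. Each $\gamma_i^{-1} \gamma_{i + 1}$ lies in $\Sigma$, and their product is $\gamma$.
\end{proof}

If $m = 2$ and $D$ is imaginary quadratic, choose $\omega$ with $\mc O = \Z[\omega]$, once for each of the finitely many fields allowed, and view it as a scalar in $R$. In all other cases set $\omega = 1$.

\begin{lem}\label{lem:span}
The group $\Lambda$ and $\omega$ generate $A$ as a $\Q$-algebra.
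\end{lem}

\begin{proof}
Let $\phi \in \End_\Q(W)$ commute with $\Lambda$ and $\omega$. A nonzero integer multiple of $\phi$ preserves a representative of each of the finitely many $\Lambda$-orbits of vertices, and hence every lattice in $\mc X$. Let $\Phi < \mc H(\Q_p)$ be generated by $t$ and the stabilizer of $M_p$. Since $t M$ is adjacent to $M$, the group $\Phi$ preserves $\mc X$. So the $\Phi$-conjugates of $\phi$ form a bounded subset of $\End_{\Q_p}(W_p)$.

The endomorphisms with this boundedness property form a $\Phi$-invariant subspace. It is $\mc H$-invariant because $\Phi$ is open, and so Zariski dense. Conjugation by $t$ is diagonalizable and its eigenvalues are powers of $p$, so $t$ acts trivially on this subspace. By Lemma \ref{lem:t}, all of $\mc H$ acts trivially. Thus $\phi$ commutes with $\mc H$.

The real commutants of $\SO(m)$ and $\SU(m)$ for $m \geq 3$, and of $\Sp(m)$ for $m \geq 1$, in their standard representations are the real, complex, and quaternionic scalars. The commutant of $\SU(2)$ together with a nonreal scalar is $\C$. So in every case $\phi$ is multiplication by an element of $D$. The algebra generated by $\Lambda$ and $\omega$ is closed under adjoints, so it acts semisimply on $W$. By the double centralizer theorem it equals $\End_D(W)$.
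\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $r = \dim_\Q A \leq 4 m^2$. The span of the words of length at most $j$ in $\Sigma \cup \{\omega\}$ grows strictly with $j$ until it stabilizes. By Lemmas \ref{lem:generators} and \ref{lem:span}, $A$ therefore has a basis $b_1, \dots, b_r$ of words of length at most $r$. The elements $p^{4 N r} b_i$ span a subgroup of finite index in $R$. Each $b_i$ is an isometry times a power of $\omega$, so $\tr(b_i b_i^*) \leq 4 m |\omega|^{2 r}$. Hadamard's inequality now gives
\[
\prod_{\substack{2 < q < p \\ q \text{ prime}}} q \ \leq\ \Delta \ \leq\ \big( 4 m |\omega|^{2 r} \big)^r\, p^{8 N r^2},
\]
where the left inequality comes from the choice of $p$. By Bertrand's postulate, the left side grows faster than any power of $p$. Hence $p$ is bounded, and so is $\Delta$.

By Lemma \ref{lem:good} there is a finite set of primes, independent of $(D, W)$, outside of which $D$ is unramified and $W_q$ contains a self-dual lattice. We include $2$ in this set. There are then finitely many choices for $D$. Outside the set, $W_q$ is the standard space if $D \neq \Q$. If $D = \Q$, it is determined by the determinant of $W$, which has finitely many possible square classes. At each prime in the set there are finitely many choices for $W_q$. A positive definite space is determined by its completions \cite[Chs.~6 and 10]{Scharlau}, so there are finitely many $W$.
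\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $e(Y) \leq n$. Then $Y$ is commensurable with some $\Gamma \bs X$ with $\Gamma < G$ and $e(\Gamma \bs X) \leq 2 n$, and it suffices to show that finitely many groups $\mc G$ occur. The real hyperbolic plane and the Cayley plane give one group each. Proposition \ref{prop:low} leaves finitely many groups for $\Hy^3_\R$ and $\Hy^2_\C$, and finitely many fields $D$ for $\Hy^3_\C$.

For $\Hy^3_\C$ and all remaining $X$, Proposition \ref{prop:class} gives a lattice $M \subset W$ with $c(M) \leq 48 n$. Proposition \ref{prop:rank} bounds the rank $m$. For each $m$, Proposition \ref{prop:fixed} leaves finitely many $(D, W)$ up to scaling, and these determine $\mc G$.
\end{proof}

\begin{rem}
The space $\Hy^3_\C$ needs Proposition \ref{prop:low} because, for $m = 2$, the group $\SU(W)$ spans only a quaternion algebra over $\Q$ and does not determine $K$. Also, Proposition \ref{prop:rank} bounds $\dim X$ by a constant multiple of $e(Y)$, but the constant is large. Our argument does not recover the second theorem of \cite{Stover-ends}, which excludes one-cusped arithmetic real hyperbolic orbifolds in dimensions $30$ and above.
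\end{rem}


\end{document}
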